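\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\cat}{\operatorname{cat}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title[Trivial free loop fibrations]{Trivial Free Loop Fibrations over Simply Connected Manifolds that are not $H$-Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct simply connected closed manifolds whose free loop fibration is fibre homotopy trivial, but which are not $H$-spaces. In particular, a simply connected finite complex in which every homotopy class is a Gottlieb element need not be an $H$-space. There is an example for every prime $p$, and its trivialization respects concatenation of loops up to $A_{p-1}$-coherence. The manifolds are principal bundles over Lie groups, twisted by classes that are both primitive and decomposable.
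\end{abstract}
\maketitle

\section{Introduction}

The free loop space $\cL X$ of a space $X$ sits in the evaluation fibration
\[
\Omega X\longrightarrow \cL X\longrightarrow X.
\]
Much of what is known about the homology of $\cL X$, and hence about closed geodesics \cite{GM} and string topology \cite{CS}, comes from measuring how far this fibration is from a product. When $X$ is an $H$-space, translation of loops gives a fibre homotopy equivalence $X\times\Omega X\simeq \cL X$. This paper is about the converse.

The converse has been studied in two closely related forms. Following Gottlieb \cite{Go}, $X$ is a \emph{$G$-space} if every map $S^n\to X$ extends, together with the identity of $X$, to a map $S^n\times X\to X$. Following Aguad\'e \cite{Ag}, $X$ is a \emph{$T$-space} if its free loop fibration is fibre homotopy trivial. Every $H$-space is a $T$-space, and every $T$-space is a $G$-space. There are infinite complexes with these properties that are not $H$-spaces \cite{Si,Ag}. There are also finite ones with nontrivial fundamental group: Siegel \cite{Si} found a three-manifold that is a $G$-space but not an $H$-space, and Iwase, Mimura, Oda and Yoon \cite{IMOY} found $T$-spaces of this kind among lens spaces.

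For simply connected finite complexes the earlier results point the other way. Haslam \cite{Ha} showed that such a $G$-space is rationally an $H$-space, and Aguad\'e showed that a sphere is a $T$-space only when it is an $H$-space. To our knowledge it has remained open whether a simply connected finite $G$-space, or $T$-space, must be an $H$-space. We show that the answer is no in both cases.

\begin{thm}\label{main2}
Let $M$ be the principal $Sp(10)$-bundle over $Sp(2)\times Sp(2)$ obtained by pulling back the nontrivial bundle over $S^{14}$ along
\[
Sp(2)\times Sp(2)\longrightarrow S^7\times S^7\longrightarrow S^7\wedge S^7 .
\]
Then $M$ is a simply connected closed parallelizable manifold that is a $T$-space and a $G$-space. It is not an $H$-space, even after localization at $2$.
\end{thm}

The free loop space is more than a fibration: concatenation makes it a group object over $X$. Bohmann, Gerhardt and Shipley \cite{BGS} use this structure to make $H_*(\cL X)$, under a coflatness hypothesis, a Hopf algebra over the coalgebra $H_*(X)$. One might hope that a trivialization respecting the group structure closely enough forces $X$ to be an $H$-space. The relevant conditions are those of being a \emph{$C_k$-space} \cite{IMOY}, recalled in Definition~\ref{def:Ck}. A $C_1$-space is a $T$-space, and a finite complex that is a $C_k$-space for all $k$ is an $H$-space. Our second theorem shows that no single value of $k$ is enough.

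\begin{thm}\label{mainp}
For each odd prime $p$ there is a principal $S^3$-bundle $M_p$ over a product of copies of $SU(p^2-p+1)$ that is a $C_{p-1}$-space, and whose localization at $p$ is not an $H$-space.
\end{thm}

\begin{cor}\label{maincor}
For every $k\geq 1$ there is a simply connected closed parallelizable manifold $M$ that is not an $H$-space, but admits a fibre homotopy equivalence $M\times\Omega M\to\cL M$ that is a fibrewise $A_k$-map.
\end{cor}

Our approach has a loose parallel in \cite{BGS}. There the group structure over $X$ confines the first differential in a spectral sequence for $\cL X$: it must run from an indecomposable to a primitive. We work with spaces instead of spectral sequences, and use primitive classes to build examples. Let $G$ be a Lie group, let $u$ be a primitive class on $G$, and twist a bundle over $G\times G$ by the product $u\times u$. Moving the bundle around a family of loops in $G$ changes the twisting by a multiple of the loop suspension of $u$, and this vanishes when $u$ is decomposable. An $H$-structure on the total space, however, would force $u\times u$ itself to vanish. So we need nonzero classes that are both primitive and decomposable.

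In mod $p$ cohomology such classes are $p$th powers, and using $p$th powers as $k$-invariants is the familiar way to build infinite examples. To obtain manifolds we need classes that classify bundles with compact fibre. We find them in real $K$-theory at the prime $2$, and in $v_1$-periodic cohomotopy at odd primes.

\subsection{Organization}
Section~\ref{sec:cyclic} recalls $C_k$-spaces and their relation to the free loop fibration. In Section~\ref{sec:bundles} we give conditions under which a principal bundle over a Lie group is a $C_k$-space and is not an $H$-space. Section~\ref{sec:two} proves Theorem~\ref{main2}. In Section~\ref{sec:prim} we construct primitive decomposable classes at odd primes, and in Section~\ref{sec:odd} we use them to prove Theorem~\ref{mainp}.

\section{Cyclic maps and free loop spaces}\label{sec:cyclic}

In this section we collect the standard notions that we need. Spaces are connected, have nondegenerate base points, and have the homotopy type of CW complexes. We write $\Delta\colon Z\to Z^{\wedge r}$ for the reduced diagonal. Lusternik--Schnirelmann category is normalized so that suspensions have category at most $1$. If $\cat Z\leq k$, then $\Delta\colon Z\to Z^{\wedge(k+1)}$ is null-homotopic \cite{CLOT}.

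\begin{defn}[\cite{Va,IMOY}]\label{def:Ck}
A based map $z\colon Z\to X$ is \emph{cyclic} if there is a map $\Phi\colon Z\times X\to X$ with $\Phi(t,*)=z(t)$ and $\Phi(*,x)=x$. The space $X$ is a \emph{$C_k$-space} if every based map to $X$ from a CW complex of category at most $k$ is cyclic.
\end{defn}

Thus $X$ is an $H$-space exactly when its identity map is cyclic. Taking $Z$ to be a sphere shows that a $C_1$-space is a $G$-space.

The next result is due to Aguad\'e \cite{Ag} for $k=1$; for the multiplicative statement compare Kishimoto and Kono \cite{KK}. We use Moore loops.

\begin{prop}\label{prop:trivial}
If $X$ is a $C_k$-space with $k\geq1$, then there is a fibre homotopy equivalence $X\times\Omega X\to\cL X$ that is a fibrewise $A_k$-map.
\end{prop}

\begin{proof}
Let $B_k$ be the $k$th projective space of $\Omega X$, with its canonical map $e\colon B_k\to X$. Then $\cat B_k\leq k$, and there is an $A_k$-map $\iota\colon\Omega X\to\Omega B_k$ with $\Omega e\circ\iota\simeq\id$ \cite{St}. Let $\Phi\colon B_k\times X\to X$ exhibit $e$ as cyclic. The formula $(x,\lambda)\mapsto\Phi(\lambda(-),x)$ defines a map $X\times\Omega B_k\to\cL X$ over $X$ that preserves concatenation. Its composite with $\id\times\iota$ is a fibrewise $A_k$-map. Over the base point this composite is $\Omega e\circ\iota$, so it is a fibre homotopy equivalence by Dold's theorem.
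\end{proof}

\begin{rem}
For $k\geq2$ this trivialization respects both the fibrewise diagonal and concatenation. Hence, with field coefficients, the Hopf algebra $H_*(\cL X)$ over $H_*(X)$ studied in \cite{BGS} is the trivial one, $H_*(X)\otimes H_*(\Omega X)$. This applies to all the manifolds of Theorem~\ref{mainp}.
\end{rem}

\section{Principal bundles over Lie groups}\label{sec:bundles}

We now reduce both theorems to statements about a classifying map. Let $G_1,\dots,G_m$ and $F$ be simply connected compact Lie groups, and put $Y=G_1\times\dots\times G_m$. A map $\theta\colon Y\to BF$ classifies a smooth principal bundle $\pi\colon M_\theta\to Y$. The total space is a simply connected closed manifold. It is parallelizable, because both $TY$ and the vertical tangent bundle are trivial.

\begin{defn}\label{def:stat}
The map $\theta$ is \emph{stationary to order $k$} if for each $i$ there is a map $\Xi_i\colon G_i^{\wedge(k+1)}\times Y\to BF$ such that the two maps $G_i\times Y\to BF$ given by
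\[
(g,y)\longmapsto\theta(gy)\qquad\text{and}\qquad(g,y)\longmapsto\Xi_i(\Delta g,y)
\]
are homotopic.
\end{defn}

Setting $g=1$ shows that $\Xi_i(*,-)\simeq\theta$.

\begin{prop}\label{prop:Ck}
If $\theta$ is stationary to order $k$, then $M_\theta$ is a $C_k$-space.
\end{prop}

\begin{proof}
Write $M=M_\theta$ and choose its base point $x_0$ over $1\in Y$. Let $z\colon Z\to M$ be a based map with $\cat Z\leq k$, and let $z_i\colon Z\to G_i$ be the components of $\pi z$. The map $\Delta z_i=z_i^{\wedge(k+1)}\Delta$ is null-homotopic. Hence, as maps on $Z\times Y$,
\[
\theta(z_i(t)y)\simeq\Xi_i(\Delta z_i(t),y)\simeq\Xi_i(*,y)\simeq\theta(y).
\]
Substitute $z_{i+1}(t)\cdots z_m(t)y$ for $y$ and let $i$ run from $1$ to $m$. This gives $\theta(\pi z(t)\cdot y)\simeq\theta(y)$.

The pullbacks of $M$ along $(t,y)\mapsto\pi z(t)\cdot y$ and $(t,y)\mapsto y$ are therefore isomorphic. So there is an $F$-equivariant map $\Psi\colon Z\times M\to M$ covering $(t,y)\mapsto\pi z(t)\cdot y$. The map $\Psi(*,-)$ is a bundle automorphism, and after precomposing with its inverse we may assume that it is the identity.

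The points $\Psi(t,x_0)$ and $z(t)$ lie in the same fibre. Hence $z(t)=\Psi(t,x_0)h(t)$ for a unique based map $h\colon Z\to F$. The map $\Phi(t,x)=\Psi(t,x)h(t)$ exhibits $z$ as cyclic.
\end{proof}

\begin{prop}\label{prop:notH}
Suppose that $\theta$ is null-homotopic on each factor $G_i$, and that its localization $\theta_{(p)}$ is essential. Then $(M_\theta)_{(p)}$ is not an $H$-space.
\end{prop}

\begin{proof}
Localize all spaces at $p$. By hypothesis there are based maps $s_i\colon G_i\to M_\theta$ lifting the inclusions $G_i\to Y$. If $M_\theta$ were an $H$-space, multiplying them would give a map $s\colon Y\to M_\theta$ whose restriction to $G_i$ is homotopic to $s_i$. Then $\pi s$ would induce the identity on $\pi_*Y=\bigoplus_i\pi_*G_i$, and so would be a homotopy equivalence. Since $\theta\pi$ is null-homotopic, $\theta$ would be null-homotopic as well.
\end{proof}

\section{An example at the prime $2$}\label{sec:two}

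A class $u$ in a cohomology theory applied to a group $G$ is \emph{primitive} if $\mu^*u=\pr_1^*u+\pr_2^*u$, where $\mu$ is the multiplication. In this section $G=Sp(2)$, and the class we use is a square in real $K$-theory.

Let $x\in\widetilde{KO}{}^3(G)\cong[G,Sp]$ be the class of the inclusion. It is primitive, since the inclusion is a homomorphism, and it restricts to a generator of $\widetilde{KO}{}^3(Sp(1))$. Let $y\in\widetilde{KO}{}^7(G)$ be the pullback of a generator along $G\to G/Sp(1)=S^7$. By the Leray--Hirsch theorem, $KO^*(G)$ is free over $KO^*$ on $1,x,y,xy$. Squares in the real $K$-theory of Lie groups are well understood (see \cite{Se,Cr}), but we include a proof of the case we need.

\begin{lemma}\label{lem:square}
The class $x^2$ is primitive, and $x^2=\eta y$.
\end{lemma}

\begin{proof}
Since $x$ has odd degree, the classes $\pr_1^*x$ and $\pr_2^*x$ anticommute. So $x^2$ is primitive, and similarly $2x^2=0$. Write $x^2=ax+by+cxy$ with $a\in\pi_{-3}KO=0$, $b\in\pi_1KO$ and $c\in\pi_4KO\cong\Z$. Since $2x^2=0$ we have $c=0$.

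To find $b$, restrict to the $7$-skeleton $Q=S^3\cup_\omega e^7$ of $G$. The attaching map $\omega$ generates $\pi_6S^3$ \cite{BS}, so its Hopf invariant is $\eta\in\pi_6S^5$ \cite[(5.3)]{To}. By a theorem of Boardman and Steer \cite{BSt}, the reduced diagonal of such a two-cell complex is given by the suspended Hopf invariant. That is, it is the composite
\[
Q\longrightarrow S^7\xrightarrow{\ \eta\ }S^3\wedge S^3\longrightarrow Q\wedge Q .
\]
Thus $x^2$ and $\eta y$ agree on $Q$. As $KO^*(Q)$ is free on $1,x,y$, we get $b=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Let $Y=G\times G$, and use subscripts for classes pulled back from the two factors. Put
\[
\theta=x_1^2x_2^2=\eta^2y_1y_2\in\widetilde{KO}{}^{12}(Y)\cong[Y,BSp].
\]
The fibre of $BSp(10)\to BSp$ is $42$-connected, so this map induces a bijection on homotopy classes of maps out of complexes of dimension at most $42$. We may therefore regard $\theta$ as a map $Y\to BSp(10)$. The expression $\eta^2y_1y_2$ shows that it classifies the bundle in the statement.

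The first expression shows that $\theta$ is stationary to order $1$. Indeed, $x^2$ is primitive, so the pullback of $\theta$ along the action of the first factor on $Y$ is
\[
\theta+x^2\times x_2^2=(\Delta\times\id)^*\bigl(\theta+(x\wedge x)\times x_2^2\bigr).
\]
The class in parentheses lives on $(G\wedge G)\times Y$, which has dimension $40$, and it defines $\Xi_1$. The second factor is treated in the same way. By Propositions~\ref{prop:Ck} and~\ref{prop:trivial}, $M$ is a $C_1$-space, and hence a $T$-space and a $G$-space.

Finally, $\theta$ vanishes on each factor. The module $KO^*(Y)$ is free over $KO^*$ on a basis containing $y_1y_2$, so $\eta^2y_1y_2$ is nonzero after localization at $2$. Now apply Proposition~\ref{prop:notH}.
\end{proof}

\section{Primitive classes at odd primes}\label{sec:prim}

From now on $p$ is odd and $q=2p-2$. We put $n=p^2-p+1$ and $G=SU(n)$. In this section we construct a primitive stable class on $G$ that factors through the $p$-fold reduced diagonal.

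Fix a prime $l>n$ that is a primitive root modulo $p^2$. Let $x_{2j+1}\in H^{2j+1}(G;\Z)$, for $1\leq j<n$, be the primitive generator that restricts to the suspension of $y^j$ on $\Sigma\CP^{n-1}$, where $y\in H^2(\CP^{n-1})$ is the usual generator. We begin with the decomposition of Mimura, Nishida and Toda \cite{MNT}. We recall Wilkerson's construction of it \cite{Wi}, since we need to know that the projections respect primitives.

\begin{lemma}\label{lem:split}
There is a simply connected $p$-local space $X$ and a map $r\colon G_{(p)}\to X$ with a homotopy section, such that $r^*$ identifies $H^*(X;\Zp)$ with the subalgebra $\Lambda(x_{q+1},x_{2q+1},\dots,x_{pq+1})$.
\end{lemma}

\begin{proof}
Since $l$ is prime to $n!$, there is an unstable Adams operation $\psi^l\colon BG\to BG$ \cite{Su,Wi}. Its loop map multiplies $x_{2j+1}$ by $l^{j+1}$. For a residue $i$ modulo $p-1$, let $f_i\colon G\to G$ be the composite of the maps
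\[
g\longmapsto\Omega\psi^l(g)\cdot g^{-l^{j'+1}},\qquad 1\leq j'<n,\quad j'\not\equiv i .
\]
Then $f_i^*$ multiplies $x_{2j+1}$ by a $p$-local unit if $j\equiv i$, and by zero otherwise. So the $p$-localized telescope $X_i$ of $f_i$ has cohomology $\Lambda(x_{2j+1}:j\equiv i)$, and $G_{(p)}\to\prod_iX_i$ is an equivalence. Take $X=X_0$.
\end{proof}

The space $X$ is $q$-connected and has the $p$-local homotopy type of a finite complex with a single top cell, in dimension
\[
d=\sum_{a=1}^p(aq+1)=p+q\,\frac{p(p+1)}2 .
\]
Let $c\colon X\to S^d_{(p)}$ be the collapse onto this cell, and let $w$ be the $p$-local stable cohomotopy class on $G$ given by $cr$.

We write $K^*$ for complex $K$-theory with coefficients in $\Zp$, and $\beta\in K^{-2}$ for the Bott class. Let $\psi$ be the stable Adams operation $\psi^l$. It is multiplicative, and it fixes $\beta^{p-1}$ modulo $p$. By Hodgkin's theorem \cite{Ho}, $K^*(G)$ is an exterior algebra on the primitives in $K^1(G)$, and these restrict isomorphically to $\widetilde K^1(\Sigma\CP^{n-1})=\widetilde K^0(\CP^{n-1})$.

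\begin{lemma}\label{lem:V}
There are primitive classes $v_1,\dots,v_p\in K^1(G)$ with the following properties.
\begin{enumerate}
\item The class $\ch v_a$ is $x_{aq+1}$ plus a rational linear combination of the $x_{bq+1}$ with $b>a$, and $r^*$ identifies $K^*(X)$ with the exterior algebra on the $v_a$.
\item The span $V$ of the $v_a$ modulo $p$ is stable under $\psi$, and is a free module of rank one over $\F_p[\psi]/(\psi^p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be the line bundle on $\CP^{n-1}$ with $\ch L=e^y$. The Adams idempotent on $\widetilde K^0(\CP^{n-1})$ retains the terms $y^j$ of the Chern character with $j\equiv0\pmod{p-1}$ and discards the others. Let $v_a$ correspond to the image of $(L-1)^{a(p-1)}$ under this idempotent. The $v_a$ form a basis of a $\psi$-stable summand of the primitives. The exterior algebra they generate and the image of $K^*(X)$ are summands of $K^*(G)$ with the same rationalization, so they coincide. This proves (1).

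For $a<p$, the coefficient $c_a$ of $x_{(a+1)q+1}$ in $\ch v_a$ is the coefficient of $y^{p-1}$ in $((e^y-1)/y)^{a(p-1)}$. This is $a(p-1)/p!$ modulo $\Zp$, so it has valuation $-1$. The operation $\psi$ multiplies the $x_{bq+1}$-component of the Chern character by $l^{b(p-1)}$. Hence the Chern character of $(\psi-l^{a(p-1)})v_a$ has leading term
\[
l^{a(p-1)}(l^{p-1}-1)\,c_a\,x_{(a+1)q+1},
\]
and this coefficient is a unit by the choice of $l$. Modulo $p$, therefore, $(\psi-1)v_a$ is a nonzero multiple of $v_{a+1}$ plus later terms, and $(\psi-1)v_p=0$. So $\psi$ acts on $V$ by a single unipotent Jordan block of size $p$, which proves (2).
\end{proof}

Comparing Chern characters shows that the image of $w$ in $K^d(G)$ is a unit times $\beta^{-(d-p)/2}v_1\cdots v_p$. Note that $(d-p)/2$ is divisible by $p-1$.

Let $\MM$ be the mod $p$ Moore spectrum and $\iota\colon S^0\to\MM$ its bottom cell. Let $A\colon\Sigma^q\MM\to\MM$ be the Adams map, which is an isomorphism in $K$-theory, and let $\alpha_1\in\pi^s_{q-1}$ be the first element of order $p$ \cite{Ad}. We use the theorem of Miller \cite{Mi} and Bousfield \cite[\S4]{Bo} that the telescope $E=A^{-1}\MM$ fits in a cofibre sequence
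\[
E\longrightarrow KU\wedge\MM\xrightarrow{\ \psi-1\ }KU\wedge\MM\xrightarrow{\ \partial\ }\Sigma E .
\]

\begin{prop}\label{prop:u}
For some $t\geq0$, the stable class
\[
u=A^t\,\iota\,\alpha_1\,w\colon\ \Sigma^\infty G\longrightarrow\Sigma^{d-q+1-tq}\MM
\]
is primitive and has the form $\tilde u\circ\Delta$ for a stable class $\tilde u$ on $G^{\wedge p}$.
\end{prop}

\begin{proof}
The complexes $G$, $G\times G$ and $G^{\wedge p}$ are finite. So it suffices to prove both assertions for the image $\bar u$ of $\iota\alpha_1w$ in $E^*(G)$.

The group $\pi_{q-1}(KU\wedge\MM)$ is zero, so the image of $\iota\alpha_1$ in $\pi_{q-1}E$ is $\partial$ of a multiple of $\beta^{p-1}$. By naturality,
\[
\bar u=\partial(\kappa\,v_1\cdots v_p),
\]
where $\kappa$ is a scalar multiple of a power of $\beta^{p-1}$. In particular $\psi\kappa=\kappa$ modulo $p$. This formula exhibits $\bar u$ as $\Delta^*\partial(\kappa\,v_1\wedge\dots\wedge v_p)$.

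It remains to prove primitivity. Since the $v_a$ are primitive, the mod $p$ class $(\mu^*-\pr_1^*-\pr_2^*)(v_1\cdots v_p)$ lies in
\[
U=\bigoplus_{0<j<p}\Lambda^jV\otimes\Lambda^{p-j}V\subset K^p(G\times G)/p .
\]
It is fixed by $\psi$, because $\psi$ has determinant $1$ on $V$. By Lemma~\ref{lem:V}, $V$ has a basis that $\psi$ permutes cyclically. The group $\Z/p$ permutes the $j$-element subsets of this basis freely when $0<j<p$, so $U$ is a free $\F_p[\Z/p]$-module. The fixed elements of a free module lie in the image of $\psi-1$. This remains true after multiplying by $\kappa$, and $\partial(\psi-1)=0$. Hence $(\mu^*-\pr_1^*-\pr_2^*)\bar u=0$.
\end{proof}

\section{The bundles at odd primes}\label{sec:odd}

We now turn the class $u$ into a principal $S^3$-bundle. Taking many copies of $G$ puts the construction in the stable range, and the unstable periodicity of $S^3$ absorbs the factor $A^t$.

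Let $P^j=S^{j-1}\cup_pe^j$ be the Moore space. By the Freudenthal theorem, $A$ is realized by a map $P^{j+q}\to P^j$ for $j\geq2p+1$. Let $\bar\alpha\colon P^{2p+2}\to BS^3$ extend an element of order $p$ in $\pi_{2p+1}BS^3=\pi_{2p}S^3$. For $s\geq p$ with $s\equiv1\pmod{p-1}$, put
\[
\rho_s=\bar\alpha\circ A^{(s-p)/(p-1)}\colon P^{2s+2}\longrightarrow BS^3,
\qquad
\gamma_s=\rho_s\circ\iota\in\pi_{2s+1}BS^3 .
\]

Fix $t$ as in Proposition~\ref{prop:u}. For an integer $m\equiv2\pmod q$, define $s$ and $e$ by
\[
md=2s+q,\qquad e=2s+1-tq .
\]
Since $md\equiv2p\equiv2\pmod q$, we have $s\equiv1\pmod{p-1}$. Choose $m\geq 2$ so large that $e\geq2p+1$ and
\begin{equation}\label{eq:range}
(p+1)\dim G+(m-1)d\leq2e-2 .
\end{equation}
This is possible because $e-md$ does not depend on $m$. Let $Y=G^m$, and define
\[
\theta_0\colon X^m\xrightarrow{\ c\wedge\dots\wedge c\ }S^{md}_{(p)}\xrightarrow{\ \alpha_1\ }S^{2s+1}_{(p)},
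\qquad
\theta\colon Y\xrightarrow{\ r^m\ }X^m\xrightarrow{\ \iota\theta_0\ }P^{2s+2}\xrightarrow{\ \rho_s\ }BS^3 .
\]
This makes sense because Moore spaces are $p$-local. We put $M_p=M_\theta$.

\begin{prop}\label{prop:stat}
The map $\theta$ is stationary to order $p-1$.
\end{prop}

\begin{proof}
The map $\rho_s$ factors through $A^t\colon P^{2s+2}\to P^{e+1}$. So it is enough to verify the condition of Definition~\ref{def:stat} for $A^t\iota\theta_0r^m\colon Y\to P^{e+1}$.

Fix $i$. This map factors through $B=G\times X^{m-1}$, where $G$ is the $i$th factor and $r$ is applied to the others. The resulting map $\Theta\colon B\to P^{e+1}$ has stable class $\pm u\times w'$, where $w'$ is the class of $c\wedge\dots\wedge c$ on $X^{m-1}$. By Proposition~\ref{prop:u}, the pullback of this class along the action $G\times B\to B$ is
\[
\Theta\pm u\times w'=(\Delta\times\id)^*\bigl(\Theta\pm\tilde u\times w'\bigr),
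\]
where the second summands are pulled back from the acting copy of $G$, or from $G^{\wedge p}$, and from $X^{m-1}$.

The space $P^{e+1}$ is $p$-local and $(e-1)$-connected. By \eqref{eq:range}, both $G^{\wedge p}\times B$ and $G\times B$ have $p$-local dimension at most $2e-2$. So stable and unstable homotopy classes of maps from them to $P^{e+1}$ agree. The class in parentheses is therefore represented by a map $G^{\wedge p}\times B\to P^{e+1}$, and the displayed equation holds up to homotopy of maps. Composing with $Y\to B$ gives the required map $\Xi_i$.
\end{proof}

It remains to see that $\theta$ is essential. For the rest of the section all spaces are localized at $p$. Fix $N>md$ and consider the fibre sequence
\[
SU(N)\longrightarrow W\longrightarrow BS^3\longrightarrow BSU(N),\qquad W=SU(N)/SU(2).
\]
The cohomology of $W$ is the subalgebra of $H^*(SU(N))$ generated by the $x_{2j+1}$ with $j\geq2$.

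\begin{lemma}\label{lem:lift}
If $\delta\in\pi_{2s+1}W$ lifts $\gamma_s$, then $\langle x_{2s+1},\delta\rangle=g\,s!/p$ for a unit $g\in\Zp$.
\end{lemma}

\begin{proof}
By Bott's theorem, $\pi_{2s+1}SU(N)\cong\Zp$ has a generator on which $x_{2s+1}$ takes the value $s!$. In particular this group injects into $\pi_{2s+1}W$. Since $p\gamma_s=0$, the class $p\delta$ is the image of $g$ times that generator for a unique $g\in\Zp$. We must show that $g$ is a unit.

The lift $\delta$ trivializes the composite $P^{2s+2}\to BS^3\to BSU(N)$ on the bottom cell. The induced map on the top cell is $\pm g\in\pi_{2s+2}BSU(N)$. So $g$ is a unit exactly when the bundle classified by $\rho_s$ has nonzero class in $\widetilde K^0(P^{2s+2})\cong\Z/p$. Since $A$ is an isomorphism in $K$-theory, it is enough to treat the case $s=p$. Here a lift $\delta$ exists because $\pi_{2p+1}BSU(N)=0$.

The space $W$ is an iterated bundle of the spheres $S^{2j+1}$ with $j\geq2$, and for these $\pi_{2p+1}S^{2j+1}$ vanishes $p$-locally unless $j=p$. It follows that $\pi_{2p+1}W$ is torsion free. If $p$ divided $g$, then $\delta$ would come from $\pi_{2p+1}SU(N)$, and $\gamma_p$ would be zero. This contradicts the choice of $\bar\alpha$.
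\end{proof}

\begin{prop}\label{prop:essential}
The localization of $\theta$ at $p$ is essential.
\end{prop}

\begin{proof}
Suppose not. Since $r$ has a section, $\gamma_s\theta_0$ is null-homotopic. So $\gamma_s$ extends to a map $\xi\colon C\to BS^3$ on the mapping cone $C$ of $\theta_0$. The space $C$ is $4$-connected and has torsion-free homology. Thus $c_2(\xi)=0$, the Chern character of $\xi$ is $2$, and $\xi$ is stably trivial. Hence $\xi$ lifts to a map $\delta\colon C\to W$. We show that this violates an integrality condition.

For $b\in K^1(C)$, let $B(b)$ be the value of $\ch b$ on the sphere $S^{2s+1}$. Let $B'(b)$ be its value on the generator of $H_{md+1}(C)\cong H_{md}(X^m)$ that corresponds to the top cell. We claim that there is a unit $\varepsilon\in\Zp$ such that
\begin{equation}\label{eq:int}
B'(b)-\frac{\varepsilon}{p}\,B(b)\in\Zp\qquad\text{for all }b\in K^1(C).
\end{equation}
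The group $K^1(C)$ is generated by the image of $\widetilde K^0(X^m)$ together with one class pulled back from the mapping cone of $\alpha_1$. That class has $B=1$ and $B'=\varepsilon/p$ for a unit $\varepsilon$, by the computation of the $e$-invariant of $\alpha_1$ \cite{Ad}. Classes from $\widetilde K^0(X^m)$ have $B=0$. They also have $B'\in\Zp$. Indeed, by Lemma~\ref{lem:V}(1), $K^*(X^m)$ is exterior on $pm$ classes whose Chern characters are linear in the generators of cohomology. So only the product of all of them has a component in the top degree, and that component is integral. This proves \eqref{eq:int}.

For an integer $i\geq1$, let $b_i\in K^1(SU(N))$ be the primitive class corresponding to $L^i-1-i(L-1)\in\widetilde K^0(\CP^{N-1})$. Then
\[
\ch b_i=\sum_{j\geq2}\frac{i^j-i}{j!}\,x_{2j+1}.
\]
By the Leray--Hirsch theorem for $SU(N)\to W$, the group $K^*(W)$ is a summand of $K^*(SU(N))$. It contains $b_i$ rationally, and therefore integrally.

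Note that $md+1=2(s+p-1)+1$. By Lemma~\ref{lem:lift},
\[
B(\delta^*b_i)=\frac gp\,(i^s-i),\qquad B'(\delta^*b_i)=h\,(i^{s+p-1}-i),
\]
where $g$ is a unit and $h\in\Q$ does not depend on $i$. With $\lambda=hp^2/\varepsilon g$, condition \eqref{eq:int} becomes
\[
\lambda\,(i^{s+p-1}-i)-(i^s-i)\in p^2\Zp\qquad\text{for all }i\geq1 .
\]
Taking $i=p$ gives $\lambda\in1+p\Zp$. Taking $i=1+p$ then gives
\[
(s+p-2)\,p\equiv(s-1)\,p\pmod{p^2},
\]
which is false.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainp} and Corollary~\ref{maincor}]
By Propositions~\ref{prop:stat} and~\ref{prop:Ck}, $M_p$ is a $C_{p-1}$-space. The map $\theta$ factors through the smash product $G^{\wedge m}$ with $m\geq2$, so it is null-homotopic on each factor. By Propositions~\ref{prop:essential} and~\ref{prop:notH}, the localization of $M_p$ at $p$ is not an $H$-space. For the corollary, choose an odd prime $p>k$ and apply Proposition~\ref{prop:trivial}.
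\end{proof}

\begin{rem}
In both theorems the classifying map becomes null-homotopic once the relevant prime is inverted. So each manifold agrees with the Lie group $Y\times F$ away from a single prime, in keeping with Haslam's theorem. We have not tried to minimize the dimensions, and we do not determine the largest $k$ for which $M_p$ is a $C_k$-space.
\end{rem}

\end{document}
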